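\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\hmu}{\widehat\mu}

\title[Schatten class Toeplitz operators]{A Short Proof of the Schatten Class Criterion for Toeplitz Operators on Doubling Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliver and Pascuas described the positive measures whose Toeplitz operator on a doubling Fock space belongs to the Schatten class $\Sp$, $0<p<\infty$. We give a short proof of their theorem by comparing all the quantities in it with one potential of the measure. The case $p<1$ reduces to Jensen's inequality and the triangle inequality for a metric. The same potential gives the criteria for boundedness and compactness.
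\end{abstract}

\maketitle

\section{Introduction}

Since Luecking's work \cite{Lu} on the Bergman space, the Schatten class membership of positive Toeplitz operators has been described in many settings by local averages of the symbol. This note deals with the doubling Fock spaces. Let $\phi$ be a subharmonic function on $\C$ whose Laplacian is a doubling measure, that is,
\[
0<\Delta\phi(D(z,2t))\le C\,\Delta\phi(D(z,t))<\infty\qquad(z\in\C,\ t>0),
\]
where $D(z,t)$ is the open disk with center $z$ and radius $t$. For $1\le q<\infty$, the space $F^q_\phi$ consists of the entire functions $f$ with
\[
\|f\|_{q,\phi}^q:=\int_\C|f|^qe^{-q\phi}\dd A<\infty ,
\]
where $A$ is area measure. Let $K_z$ be the reproducing kernel of $F^2_\phi$, and let $\M$ be the set of locally finite positive Borel measures on $\C$. The Toeplitz operator with symbol $\mu\in\M$ is
\[
T_\mu f(z):=\int_\C f(x)\overline{K_z(x)}e^{-2\phi(x)}\dd\mu(x).
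\]
It is called bounded on $F^q_\phi$ if these integrals converge absolutely for all $f\in F^q_\phi$ and $z\in\C$ and define a bounded map of $F^q_\phi$ into itself.

The geometry of these spaces was developed by Christ \cite{Ch} and by Marco, Massaneda and Ortega-Cerd\`a \cite{MMO}, and their kernels were estimated by Marzo and Ortega-Cerd\`a \cite{MO}. On this basis Oliver and Pascuas \cite{OP} characterized the bounded, compact and Schatten class operators $T_\mu$, extending results in \cite{IZ,IVW}. Their deepest result is the Schatten class criterion, and its hard part is the necessity for $p<1$. There they follow Semmes \cite{Se} and Luecking: a lattice is split into widely separated pieces, and the off-diagonal part of a matrix is absorbed by its diagonal. A probabilistic form of this scheme was recently used on convex domains in \cite{LLW}.

The closest work to ours is that of El-Fallah and El Ibbaoui \cite[Section~4]{EE}, on a different class of weights. They avoid the splitting: they divide the symbol by its averages on a lattice, show that the new measure is a Carleson measure, and apply Jensen's inequality in an eigenbasis of $T_\mu$. That step needs no off-diagonal decay of the kernel, and it can be adapted to doubling weights. The rest of their lattice criterion uses Rotfel'd's inequalities, a lower bound for the kernel near the diagonal, and local eigenvalue estimates based on \cite{LR}. They treat the Berezin transform separately.

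Our aim is a shorter proof of the whole theorem of Oliver and Pascuas. As in \cite{EE}, we use Jensen's inequality in an eigenbasis, but we apply it to the symbol itself. Let $\tmu$ be the Berezin transform of $\mu$, and let $\nu$ and $m$ be the products of $\mu$ and $A$ with $K_z(z)e^{-2\phi(z)}$. For $p\le1$ we obtain
\begin{equation}\label{sandwich}
\int\tmu^{\,p-1}\dd\nu\ \le\ \operatorname{tr}(T_\mu^p)\ \le\ \int\tmu^{\,p}\dd m .
\end{equation}
The upper bound is the classical inequality of Berezin and Lieb \cite{Be,Li}. We are not aware of an earlier use of the lower bound for this problem. To close the gap in \eqref{sandwich} we majorize $\tmu$ by a potential $U$ that satisfies a Harnack inequality. This gives $\int U^p\dd m\simeq\int U^{p-1}\dd\nu$, an elementary relative of Wolff's inequality \cite{HW}. The same computation treats lattice sums and averaging transforms of every radius at once.

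The proof thus needs no separated sequences, Carleson embedding theorem, sub-mean value inequality, near-diagonal lower bound or operator inequality of Rotfel'd or L\"owner--Heinz. From function theory it takes only the distance and kernel estimates in Theorems~\ref{distance} and~\ref{kernel}, which are also the starting point of \cite{OP}. Some off-diagonal decay cannot be avoided: for a point mass, the Berezin condition in the theorem is itself a decay estimate for the kernel.

Section~\ref{basic} collects these estimates, and Section~\ref{schatten} proves the Schatten class criterion. For completeness, Section~\ref{bounded} derives the boundedness and compactness theorems of \cite{OP} from the same potential.

Throughout, $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $\phi$ and on fixed parameters but not on $\mu$, on functions or on points. We write $X\simeq Y$ if $X\lesssim Y\lesssim X$. The symbols $\|\cdot\|$ and $\ip{\cdot,\cdot}$ refer to $F^2_\phi$, and integrals with no domain shown are over $\C$.

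\section{Basic Properties}\label{basic}

Define $\rho(z)>0$ by $\Delta\phi(D(z,\rho(z)))=1$. None of these disks is compactly contained in another, so
\begin{equation}\label{lip}
|\rho(z)-\rho(w)|\le|z-w|.
\end{equation}
Put $D^r(z):=D(z,r\rho(z))$ and $\dd\sigma:=\dd A/\rho^2$. Let $d_\phi(z,w)$ be the infimum of $\int_\gamma|\mathrm d\zeta|/\rho(\zeta)$ over the piecewise $C^1$ curves $\gamma$ from $z$ to $w$. We quote two results.

\begin{theorem}[{\cite[Lemma 4]{MMO}}]\label{distance}
For each $r>0$, $d_\phi(z,w)\lesssim1$ when $w\in D^r(z)$. There is $\delta>0$ such that $d_\phi(z,w)\gtrsim(|z-w|/\rho(z))^\delta$ when $w\notin D^1(z)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1, (3) and Proposition 2.10]{MO}}]\label{kernel}
There is $\varepsilon>0$ such that
\[
\|K_z\|\simeq\frac{e^{\phi(z)}}{\rho(z)},\qquad
|K_z(w)|\lesssim\frac{e^{\phi(z)+\phi(w)}}{\rho(z)\rho(w)}\exp\bigl(-d_\phi(z,w)^\varepsilon\bigr)\qquad(z,w\in\C).
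\]
\end{theorem}

We may take $\varepsilon\le1$. Then $d:=d_\phi^{\,\varepsilon}$ is a \emph{metric}, and the normalized kernels $k_z:=K_z/\|K_z\|$ satisfy
\begin{equation}\label{decay}
G(z,w):=|\ip{k_z,k_w}|\lesssim e^{-d(z,w)}.
\end{equation}

\begin{lemma}\label{geometry}
Let $r,s>0$.
\begin{enumerate}[(a)]
\item $\rho(w)/\rho(z)\lesssim e^{s\,d(z,w)}$ for all $z,w\in\C$.
\item If $w\in D^r(z)$, then $d(z,w)\lesssim1$ and $\rho(w)\simeq\rho(z)$. Hence $\sigma(D^r(z))\simeq1$.
\item $\int e^{-s\,d(z,w)}\dd\sigma(w)\lesssim1$ for all $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=|z-w|/\rho(z)$. Theorem~\ref{distance} gives $d(z,w)\ge c\,t^{\delta\varepsilon}-c$ for some $c>0$, and \eqref{lip} gives $\rho(w)/\rho(z)\le1+t$. This proves (a). Part (b) follows from Theorem~\ref{distance}, (a) and the symmetry of $d$. By (a) again, $\rho(w)^{-2}\lesssim\rho(z)^{-2}e^{s\,d(z,w)/2}$, so the integral in (c) is $\lesssim\int_0^\infty\exp(-sc\,t^{\delta\varepsilon}/2)\,t\dd t$.
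\end{proof}

For $\mu\in\M$ put
\[
\dd\nu(x):=\|K_x\|^2e^{-2\phi(x)}\dd\mu(x),\qquad \dd m(x):=\|K_x\|^2e^{-2\phi(x)}\dd A(x).
\]
By Theorem~\ref{kernel}, $\dd\nu\simeq\dd\mu/\rho^2$ and $m\simeq\sigma$. Since $\ip{f,k_x}=f(x)/\|K_x\|$, we have
\begin{gather}
\ip{f,g}=\int\ip{f,k_x}\ip{k_x,g}\dd m(x),\label{resolution}\\
Q_\mu(f):=\int|f|^2e^{-2\phi}\dd\mu=\int|\ip{f,k_x}|^2\dd\nu(x).\label{form}
\end{gather}
The \emph{Berezin transform} and the \emph{averaging transforms} of $\mu$ are
\begin{equation}\label{transforms}
\tmu(w):=Q_\mu(k_w)=\int G(w,x)^2\dd\nu(x),\qquad
\hmu_r(w):=\frac{\mu(D^r(w))}{A(D^r(w))}\simeq\nu(D^r(w)).
\end{equation}

\begin{lemma}\label{forms}
$T_\mu$ is bounded on $F^2_\phi$ if and only if $Q_\mu$ is bounded on the unit ball of $F^2_\phi$. In that case $\ip{T_\mu f,f}=Q_\mu(f)$ for all $f\in F^2_\phi$.
\end{lemma}

\begin{proof}
If $Q_\mu$ is bounded, there is a bounded operator $T$ with $\ip{Tf,g}=\int f\bar g e^{-2\phi}\dd\mu$, and $g=K_z$ gives $T=T_\mu$. If $T_\mu$ is bounded, the reproducing property gives $Q_\mu(f)=\ip{T_\mu f,f}\le\|T_\mu\|\|f\|^2$ on the span of the kernels. This span is dense, and Fatou's lemma extends the bound to $F^2_\phi$.
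\end{proof}

An \emph{$(r,\phi)$-lattice} is a sequence $\{z_j\}$ such that the disks $D^r(z_j)$ cover $\C$ and no point lies in more than $N$ of them, for some finite $N$. Lattices exist for every $r>0$. Indeed, take a maximal set with $|z_j-z_k|\ge r\min(\rho(z_j),\rho(z_k))$ for $j\ne k$. Its disks cover $\C$ by maximality, and Lemma~\ref{geometry}(b) and a comparison of areas bound their overlap.

\section{Membership in the Schatten Class of $F^2_\phi$}\label{schatten}

For a bounded positive operator $T$ let
\begin{equation}\label{maxmin}
\lambda_n(T):=\sup_{\dim V=n}\ \min_{f\in V,\ \|f\|=1}\ip{Tf,f},\qquad
\|T\|_{\Sp}^p:=\sum_{n\ge1}\lambda_n(T)^p .
\end{equation}
By the max-min principle, the sum is finite exactly when $T\in\Sp$, and then it equals $\operatorname{tr}(T^p)$. We set $\|T_\mu\|_{\Sp}=\infty$ if $T_\mu$ is not bounded. The following is \cite[Theorem 6.1]{OP}, with the norm equivalence written in homogeneous form.

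\begin{theorem}\label{main}
For $\mu\in\M$ and $0<p<\infty$, the following conditions are equivalent:
\begin{enumerate}
\item $T_\mu\in\Sp(F^2_\phi)$.
\item For some $r_0>0$, $\{\hmu_r(z_j)\}\in\ell^p$ for every $(r,\phi)$-lattice with $0<r<r_0$.
\item $\{\hmu_r(z_j)\}\in\ell^p$ for some $r>0$ and some $(r,\phi)$-lattice.
\item $\hmu_r\in L^p(\sigma)$ for some $r>0$.
\item $\tmu\in L^p(\sigma)$.
\end{enumerate}
In fact, for every $r>0$ and every $(r,\phi)$-lattice with overlap at most $N$,
\begin{equation}\label{goal}
\|T_\mu\|_{\Sp}^p\simeq\sum_j\hmu_r(z_j)^p\simeq\int\hmu_r^{\,p}\dd\sigma\simeq\int\tmu^{\,p}\dd\sigma,
\end{equation}
with constants depending only on $\phi$, $p$, $r$ and $N$.
\end{theorem}

It suffices to prove \eqref{goal}. We do so first for nonzero $\mu$ with compact support, and remove this restriction in Subsection~\ref{limit}.

\subsection{Equivalence of (2), (3), (4) and (5)}

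Define the \emph{potential} of $\mu$ by
\[
U(z):=\int e^{-d(z,x)}\dd\nu(x).
\]
The triangle inequality for $d$ gives the Harnack inequality
\begin{equation}\label{harnack}
e^{-d(w,x)}U(x)\le U(w)\le e^{d(w,x)}U(x).
\end{equation}
We call a pair $(\kappa,\tau)$, consisting of a Borel function $\kappa\ge0$ on $\C\times\C$ and a measure $\tau\in\M$, a \emph{window} if, uniformly in the points,
\begin{enumerate}[(W1)]
\item $\kappa(w,x)\lesssim e^{-d(w,x)}$;
\item $\int\kappa(w,x)e^{-d(w,x)}\dd\tau(w)\gtrsim1$;
\item $\int e^{-s\,d(w,x)}\dd\tau(w)\lesssim1$ for each $s>0$.
\end{enumerate}
The corresponding transform of $\mu$ is $F(w):=\int\kappa(w,x)\dd\nu(x)$. By \eqref{transforms}, each of the last three terms in \eqref{goal} is comparable to $\int F^p\dd\tau$ for one of the following pairs.

\begin{lemma}\label{windows}
Let $\chi_r(w,x):=\chi_{D^r(w)}(x)$, and let $\{z_j\}$ be an $(r,\phi)$-lattice. Then $(\chi_r,\sum_j\delta_{z_j})$, $(\chi_r,\sigma)$ and $(G^2,\sigma)$ are windows.
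\end{lemma}

\begin{proof}
(W1) follows from Lemma~\ref{geometry}(b) and \eqref{decay}. For $\sigma$, (W3) is Lemma~\ref{geometry}(c). For the lattice, Lemma~\ref{geometry}(b),(c) gives
\[
\sum_je^{-s\,d(z_j,x)}\lesssim\sum_j\int_{D^r(z_j)}e^{-s\,d(w,x)}\dd\sigma(w)\lesssim N .
\]
For $\chi_r$, (W2) amounts to $\tau\{w:x\in D^r(w)\}\gtrsim1$. For the lattice this is the covering property. For $\sigma$ it holds because the set contains $D^{r/(1+r)}(x)$, by \eqref{lip}. Finally, \eqref{resolution} and the Cauchy--Schwarz inequality give, for fixed $x$,
\[
1=\Bigl(\int G^2\dd m\Bigr)^2\le\int G^2e^{-d}\dd m\int G^2e^{d}\dd m\lesssim\int G^2e^{-d}\dd\sigma,
\]
since $G^2e^d\lesssim e^{-d}$.
\end{proof}

\begin{proposition}\label{compare}
Let $\mu\ne0$ have compact support. For every window and every $p>0$,
\[
\int F^p\dd\tau\simeq\int U^p\dd\sigma .
\]
If $p\le1$, both sides are comparable to $E:=\int U^{p-1}\dd\nu$.
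\end{proposition}

\begin{proof}
We have $0<U<\infty$, and $F\lesssim U$ by (W1).

\smallskip\noindent
\emph{Case $p\le1$.} By \eqref{harnack}, the ratio $U(w)^{p-1}/U(x)^{p-1}$ lies between $e^{-d(w,x)}$ and $e^{(1-p)d(w,x)}$. Tonelli's theorem, (W2) and (W3) therefore give
\begin{align*}
\int FU^{p-1}\dd\tau&\ge\int U(x)^{p-1}\int\kappa(w,x)e^{-d(w,x)}\dd\tau(w)\dd\nu(x)\gtrsim E,\\
\int U\,U^{p-1}\dd\tau&\le\int U(x)^{p-1}\int e^{-p\,d(w,x)}\dd\tau(w)\dd\nu(x)\lesssim E.
\end{align*}
Since $FU^{p-1}\lesssim F^p\lesssim U^p$, we get $\int F^p\dd\tau\simeq\int U^p\dd\tau\simeq E$. The window $(G^2,\sigma)$ shows in particular that $\int U^p\dd\sigma\simeq E$.

\smallskip\noindent
\emph{Case $p\ge1$.} By the triangle inequality and (W2),
\begin{equation}\label{recover}
\int e^{-d(z,w)}F(w)\dd\tau(w)\ge\int e^{-d(z,x)}\int e^{-d(w,x)}\kappa(w,x)\dd\tau(w)\dd\nu(x)\gtrsim U(z).
\end{equation}
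H\"older's inequality and (W3) yield $U(z)^p\lesssim\int e^{-d(z,w)}F(w)^p\dd\tau(w)$. Integrating against any measure $\tau'\in\M$ that satisfies (W3), we obtain
\[
\int U^p\dd\tau'\lesssim\int F^p\dd\tau\lesssim\int U^p\dd\tau .
\]
Take $\tau'=\sigma$. The same estimate for the window $(G^2,\sigma)$, with $\tau'=\tau$, gives $\int U^p\dd\tau\lesssim\int U^p\dd\sigma$ and finishes the proof.
\end{proof}

It remains to compare $\|T_\mu\|_{\Sp}^p$ with these quantities. Since $\nu$ is finite, \eqref{form} and Lemma~\ref{forms} show that $T_\mu$ is a positive operator with finite trace $\nu(\C)$. Choose an orthonormal basis $(e_n)$ with $T_\mu e_n=\lambda_ne_n$, and put $c_n(x):=|\ip{e_n,k_x}|^2$. By Parseval's identity, \eqref{resolution} and \eqref{form},
\begin{equation}\label{four}
\sum_nc_n(x)=1,\qquad\sum_n\lambda_nc_n(x)=\tmu(x),\qquad\int c_n\dd m=1,\qquad\int c_n\dd\nu=\lambda_n .
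\end{equation}

\subsection{Proof of Theorem~\ref{main} for $0<p\le1$}

If $\lambda_n=0$, then $c_n=0$ $\nu$-almost everywhere. The function $t^{p-1}$ is convex on $(0,\infty)$ and $t^p$ is concave, so the first two identities in \eqref{four} and Jensen's inequality give
\[
\tmu^{\,p-1}\le\sum_{\lambda_n>0}\lambda_n^{p-1}c_n\quad\text{$\nu$-a.e.},\qquad\qquad\sum_n\lambda_n^pc_n\le\tmu^{\,p}.
\]
Integrate the first inequality against $\nu$ and the second against $m$. By the last two identities in \eqref{four}, the result is \eqref{sandwich}. As $\tmu\lesssim U$, we conclude that
\[
E\lesssim\int\tmu^{\,p-1}\dd\nu\le\sum_n\lambda_n^p\le\int\tmu^{\,p}\dd m\lesssim E,
\]
where the last step is Proposition~\ref{compare}. Together with that proposition, this proves \eqref{goal}.

\subsection{Proof of Theorem~\ref{main} for $1\le p<\infty$}

This is the usual convexity argument. Now $\tmu^{\,p}\le\sum_n\lambda_n^pc_n$, so $\int\tmu^{\,p}\dd m\le\sum_n\lambda_n^p$. In the other direction, \eqref{resolution}, \eqref{decay}, the Cauchy--Schwarz inequality and Lemma~\ref{geometry}(c) give
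\[
c_n(x)\le\Bigl(\int c_n(z)^{1/2}G(z,x)\dd m(z)\Bigr)^2\lesssim\int c_n(z)e^{-d(z,x)}\dd m(z).
\]
Integration against $\nu$ yields $\lambda_n\lesssim\int Uc_n\dd m$. Since $c_n\dd m$ is a probability measure, $\lambda_n^p\lesssim\int U^pc_n\dd m$. Summing over $n$, we arrive at
\[
\int\tmu^{\,p}\dd m\le\sum_n\lambda_n^p\lesssim\int U^p\dd m,
\]
and \eqref{goal} follows from Proposition~\ref{compare}.

\subsection{End of the proof}\label{limit}

Let $\mu\in\M$ be arbitrary, and let $\mu_k$ be its restriction to $D(0,k)$. Then \eqref{goal} holds for $\mu_k$, with constants independent of $k$. By monotone convergence, its last three terms increase to those for $\mu$, and $Q_{\mu_k}(f)\uparrow Q_\mu(f)$ for every $f$.

If $Q_\mu$ is unbounded on the unit ball, then $\|T_{\mu_k}\|_{\Sp}\ge\|T_{\mu_k}\|\to\infty=\|T_\mu\|_{\Sp}$. Otherwise $Q_{\mu_k}\to Q_\mu$ uniformly on the unit sphere of each finite-dimensional subspace, so $\lambda_n(T_{\mu_k})\uparrow\lambda_n(T_\mu)$ by \eqref{maxmin}. In both cases $\|T_{\mu_k}\|_{\Sp}\uparrow\|T_\mu\|_{\Sp}$, and \eqref{goal} holds for $\mu$.\qed

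\section{Boundedness and Compactness}\label{bounded}

This section is not needed for Theorem~\ref{main}. It recovers \cite[Theorems 4.1, 4.5, 5.1 and 5.4]{OP} by the standard test function and Schur test arguments, also used there, together with the potential $U$.

Let $K_{q,z}:=K_z/\|K_z\|_{q,\phi}$, and let $i_{q,\mu}$ be the inclusion of $F^q_\phi$ in $L^q(e^{-q\phi}\dd\mu)$. One calls $\mu$ a Fock--Carleson measure if $i_{q,\mu}$ is bounded, and a vanishing Fock--Carleson measure if $i_{q,\mu}$ is compact. Below, the norm of $T_\mu f$ is taken to be infinite unless $T_\mu f$ is defined and belongs to $F^q_\phi$.

\begin{theorem}\label{second}
Let $\mu\in\M$, $1\le q<\infty$ and $r>0$.
\begin{enumerate}[(a)]
\item $\|T_\mu\|_{F^q_\phi\to F^q_\phi}\simeq\sup_z\|T_\mu K_{q,z}\|_{q,\phi}\simeq\|i_{q,\mu}\|^q\simeq\|\hmu_r\|_\infty\simeq\|\tmu\|_\infty$.
\item The following are equivalent: $T_\mu$ is compact on $F^q_\phi$; $i_{q,\mu}$ is compact; $\hmu_r$ vanishes at infinity; $\tmu$ vanishes at infinity.
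\end{enumerate}
\end{theorem}

Write $[f]:=|f|e^{-\phi}$. We use two more known estimates. By \cite[Lemma 19(a)]{MMO}, every entire function satisfies
\begin{equation}\label{submean}
[f](z)^q\lesssim\int_{D^1(z)}[f]^q\dd\sigma .
\end{equation}
By \cite[Proposition 2.11]{MO}, there is $r_1>0$ such that $G(z,x)\simeq1$ for $x\in D^{r_1}(z)$.

Put $J(z,x):=|K_z(x)|e^{-\phi(z)-\phi(x)}$. Then $J(z,x)\lesssim\rho(z)^{-2}e^{-d(z,x)/2}$ everywhere, and $J(z,x)\simeq\rho(z)^{-2}$ for $x\in D^{r_1}(z)$. With Lemma~\ref{geometry} this gives
\begin{equation}\label{test}
\|K_z\|_{q,\phi}\simeq e^{\phi(z)}\rho(z)^{2/q-2},\qquad
\hmu_{r_1}(z)\simeq\int_{D^{r_1}(z)}[K_{q,z}]^q\dd\mu .
\end{equation}
The estimates $F\lesssim U$ and \eqref{recover} hold for every $\mu\in\M$. Combining them with \eqref{test} for $q=2$, we have
\begin{equation}\label{chain}
\hmu_{r_1}\lesssim\tmu\lesssim U,\qquad
\hmu_t(z)\lesssim U(z)\lesssim\int e^{-d(z,w)}\hmu_t(w)\dd\sigma(w)\quad(t>0).
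\end{equation}

\begin{proof}[Proof of Theorem~\ref{second}]
(a) Let $M:=\sup U$. By \eqref{chain}, $M\simeq\|\hmu_r\|_\infty\simeq\|\tmu\|_\infty$. Integrating \eqref{submean} against $\mu$ and using Lemma~\ref{geometry}(b), we get $\int[f]^q\dd\mu\lesssim\int[f]^qU\dd A$. Thus $\|i_{q,\mu}\|^q\lesssim M$, and the reverse bound follows from \eqref{test} and \eqref{chain}.

Suppose that $M<\infty$. The case $q=1$ of \eqref{test} and of the embedding just proved gives $\int J(z,x)\dd A(z)\lesssim1$ and $\int J(z,x)\dd\mu(x)\lesssim M$. By H\"older's inequality,
\begin{equation}\label{schur}
[T_\mu f](z)^q\le\Bigl(\int J(z,x)[f](x)\dd\mu(x)\Bigr)^q\lesssim M^{q-1}\int J(z,x)[f](x)^q\dd\mu(x).
\end{equation}
Since $J\lesssim\rho(z)^{-2}$, the integral defining $T_\mu f$ converges absolutely for $f\in F^q_\phi$. The same bound for $\mu-\mu_k$ shows that $T_\mu f$ is the locally uniform limit of the entire functions $T_{\mu_k}f$. Integrating \eqref{schur}, we find
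\begin{equation}\label{upper}
\|T_\mu f\|_{q,\phi}^q\lesssim M^{q-1}\int[f]^q\dd\mu\lesssim M^q\|f\|_{q,\phi}^q .
\end{equation}
Conversely, if $T_\mu K_{q,z}\in F^q_\phi$, then \eqref{submean} and \eqref{test} give
\begin{equation}\label{lower}
\tmu(z)=\frac{T_\mu K_z(z)}{\|K_z\|^2}\lesssim\bigl\|\chi_{D^1(z)}T_\mu K_{q,z}\bigr\|_{q,\phi}.
\end{equation}
Hence $M\lesssim\sup_z\|T_\mu K_{q,z}\|_{q,\phi}\le\|T_\mu\|_{F^q_\phi\to F^q_\phi}\lesssim M$.

\smallskip
(b) By Theorem~\ref{distance}, $d(z,w)\to\infty$ as $|z|\to\infty$, locally uniformly in $w$. Also, each $\hmu_t$ is locally bounded. So \eqref{chain} and Lemma~\ref{geometry}(c) show that if one of $\hmu_t$, $\tmu$ and $U$ vanishes at infinity, then all of them do, and $M<\infty$.

Assume that this is the case. The potentials of $\mu-\mu_k$ are at most $U$ and tend to $0$ pointwise, hence locally uniformly by \eqref{harnack}, hence uniformly. By (a), $T_\mu$ and $i_{q,\mu}$ are the norm limits of $T_{\mu_k}$ and $\chi_{D(0,k)}i_{q,\mu}$. These operators are compact, by \eqref{submean}, Montel's theorem and the first inequality in \eqref{upper} for $\mu_k$.

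Conversely, functions in a compact subset of an $L^q$ space on $\C$ have uniformly small norm outside large disks. Moreover, for fixed $t$, the disk $D^t(z)$ leaves every compact set as $|z|\to\infty$, by Lemma~\ref{geometry}(b). If $T_\mu$ is compact, \eqref{lower} therefore shows that $\tmu$ vanishes at infinity. If $i_{q,\mu}$ is compact, \eqref{test} shows the same for $\hmu_{r_1}$.
\end{proof}

\end{document}
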